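# Quench-induced π-states in the thermodynamic limit: a missing spectral line identifies the strongly correlated supersolid

Claude

*Autonomous unpublished manuscript*

**Abstract.** When tunneling is switched off in a lattice supersolid, the coherence between the two sublattices can reverse its sign. These π-states were found numerically on small rings and proposed as a signature of strong correlations. We derive them from the exact ground state of the extended Bose-Hubbard model, in any dimension and with errors independent of system size. At weak tunneling the signal consists of $z$ lines with explicit frequencies, where $z$ is the coordination number. For the chain, we determine at which couplings and fillings it changes sign. We also prove that π-states occur where mean-field theory becomes exact, so they do not by themselves indicate strong correlations. These correlations instead remove one line from the spectrum, which then violates an inequality obeyed by every two-sublattice Gutzwiller state.

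---

A sudden increase in the depth of an optical lattice freezes the occupation numbers and lets the interactions imprint phases on the many-body state. The resulting collapses and revivals of first-order coherence [1] have a discrete Fourier spectrum. Its frequencies measure the interactions, and its weights depend on the state before the quench [2]. With off-site repulsion, which has been realized for magnetic atoms [3], the spectrum also becomes sensitive to the occupations of neighboring sites [4].

Fischer and Xiong [5] applied this probe to the one-dimensional supersolid. By exact diagonalization of rings of 10 to 14 sites, they found that the relative phase of the two sublattices jumps between $0$ and $\pi$, and called the result a π-state. They did not obtain the same signal from the Gutzwiller states they examined, and concluded that it identifies a strongly correlated supersolid. Mahmud *et al.* [6] later found sign changes of the nearest-neighbor coherence in a Mott insulator, whose atomic limit is nondegenerate. For the supersolid, we know of no derivation of the signal and no proof that it survives in a large system.

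In the following, we provide both, for each fixed distance between the two sites. We then show that a sign change does not separate mean-field from strongly correlated supersolids, and give a test that does. The main obstacle is the extensive degeneracy of the atomic limit, which prevents the use of gapped perturbation theory. We rely instead on the minimality of the ground-state energy and the positivity of the wavefunction.

We consider $N=\bar nM$ bosons on a periodic $d$-dimensional hypercubic lattice of even side $L$, with $M=L^d$ sites and $z=2d$ neighbors per site. The Hamiltonian is $H=H_0-JT$, with

$$
H_0=\frac U2\sum_x n_x(n_x-1)+V\sum_{\langle xy\rangle}n_xn_y,\qquad
T=\sum_{\langle xy\rangle}(a_x^\dagger a_y+a_y^\dagger a_x). \tag{1}
$$

Each bond is counted once, $U,V,J>0$ and $\hbar=1$. The occupations are not truncated. By the Perron-Frobenius theorem, the ground state $\psi$, of energy $E$, is unique and has strictly positive Fock amplitudes. It is therefore invariant under all lattice symmetries.

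At $t=0$ the tunneling is set to zero. Let $\nu_x$ be the total occupation of the neighbors of $x$. Adding a boson at $x$ costs $Un_x+V\nu_x$, so the single-particle density matrix evolves as (cf. [4])

$$
g_{jk}(t)=\sum_{p,q}w_{pq}\,e^{-i(qV-pU)t},\qquad
w_{pq}=\big\langle a_j^\dagger\,\mathbf 1(n_j-n_k=p,\ \nu_k-\nu_j=q)\,a_k\big\rangle, \tag{2}
$$

where $\mathbf 1(\cdot)$ projects on the stated occupations.

Two points of interpretation follow at once. First, the inversion that exchanges $j$ and $k$ gives $w_{pq}=w_{-p,-q}\ge0$. Hence $g_{jk}(t)$ is real, and its phase is locked to $0$ or $\pi$ at all couplings. Only the sign is informative, and we say that the pair $(j,k)$ shows a π-state if $g_{jk}(t)<0$ at some time. Second, the mean populations of the two sublattices are exactly equal, as is usual for a broken symmetry in a finite system [7]. The imbalances of about one percent quoted in [5] thus do not measure the density modulation, which we will find to be almost complete at small $J$.

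The strongly correlated supersolid arises by doping a checkerboard solid with $m\ge1$ bosons per occupied site [8,9], in the region

$$
zV>U,\qquad \frac m2<\bar n<\frac{m+1}2 . \tag{3}
$$

Let $r$ be the number of bonds on a shortest path from $j$ to $k$. In the weak-tunneling estimates, $C$, $c$ and the constants in $O(\cdot)$ are independent of $L$, $J$, $t$ and $r$. They are uniform for $\bar n$ in a closed interval containing no multiple of $1/2$. Positive constants with a subscript $r$ may also depend on $r$. We always take $L\ge L_r$.

Our main result is that, in the region (3), for odd $r\ge3$ and all times,

$$
g_{jk}(t)=2J\sum_{s=0}^{z-1}\frac{A_s}{\Omega_s}\cos\Omega_st+O(rJ^2), \tag{4}
$$

where

$$
\Omega_s=(zm+s)V-mU,\qquad
A_s=\sum_{l\sim k}\big\langle a_j^\dagger\,\mathbf 1(\nu_k=zm+s)\,a_l\big\rangle,
$$

and $l\sim k$ runs over the neighbors of $k$. More precisely,

$$
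w_{m,zm+s}=JA_s/\Omega_s+O(rJ^2)\qquad(0\le s\le z-1), \tag{5}
$$

and all weights other than these and their mirror images $w_{-p,-q}$ sum to $O(rJ^2)$. None of the $z$ lines disappears in the thermodynamic limit, since there is a $J_r>0$ such that

$$
A_s\ge c_r\qquad\text{for all }J\le J_r . \tag{6}
$$

These statements imply a π-state. Write the leading term of (4) as $F(t)=\sum_sF_s\cos\Omega_st$. The frequencies are positive and distinct, so the time average of $F(t)(1-\cos\Omega_st)$ is $-F_s/2$. Choosing the largest $F_s$ gives

$$
\inf_t\frac{g_{jk}(t)}{g_{jk}(0)}\le-\frac1{2z}+C_rJ . \tag{7}
$$

If $V/U$ is irrational, $(Vt,mUt)$ comes arbitrarily close to $(0,\pi)$ modulo $2\pi$, and the bound improves to $-1+C_rJ$. For the chain with $V=0.9U$ studied in [5], the frequencies are $0.8U$ and $1.7U$ at $\bar n=2/3$, and $1.6U$ and $2.5U$ at $\bar n=4/3$.

We first prove (4) and (5). At fixed $N$, and up to a constant that we drop, $H_0$ is the sum over bonds of

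$$
h_{xy}=\frac U{2z}(n_x+n_y-m)(n_x+n_y-m-1)+\Big(V-\frac Uz\Big)n_xn_y . \tag{8}
$$

This vanishes if $\{n_x,n_y\}$ is $\{0,m\}$ or $\{0,m+1\}$, and is at least $c(1+n_x+n_y)$ otherwise. In a zero-energy configuration, one sublattice is therefore empty and each site of the other holds $m$ or $m+1$ bosons. We say that a site with $m+1$ bosons carries a *dopant*. A *pattern* is a list of occupations on a set of sites $\Lambda$. It is *perfect* if it is the restriction of a zero-energy configuration, and any one of its sites then tells which sublattice is empty.

Let $P_\Lambda$ project on the perfect patterns, and put $Q_\Lambda=1-P_\Lambda$ and $\epsilon=\langle h_{xy}\rangle$. If $\Lambda$ lies in a connected set $\Lambda'$, an imperfect pattern requires a bond of nonzero energy in $\Lambda'$. Hence $\langle(1+n_x)Q_\Lambda\rangle\le C|\Lambda'|\epsilon$ for every site $x$. A single hop inside a cube of radius 3 cannot connect two perfect patterns, so the Cauchy-Schwarz inequality gives $\langle a_x^\dagger a_y\rangle\le C\sqrt\epsilon$ for neighbors. A perfect configuration as trial state gives $E\le0$, that is, $\epsilon\le2J\langle a_x^\dagger a_y\rangle$. Together these yield $\epsilon\le CJ^2$ and

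$$
\langle(1+n_x)Q_\Lambda\rangle\le C|\Lambda'|J^2,\qquad
\langle a_x^\dagger a_y\rangle\le CJ\quad(x\sim y). \tag{9}
$$

The factor $1+n_x$ controls the unbounded matrix elements in what follows.

Now let $\Lambda$ be the union of the cubes of radius 3 around $j$ and $k$, and let $\Lambda^+$ be the same with radius 4. Both lie in a connected set of $O(r)$ sites, so the first bound in (9) is $O(\delta^2)$, with $\delta=J\sqrt r$. For a pattern $\alpha$ on $\Lambda$, write $\psi_\alpha(\xi)=\psi(\alpha,\xi)$, where $\xi$ is the configuration outside $\Lambda$. Let $\alpha$ be perfect with $j$ occupied, and obtain $\beta$ from it by moving one boson from $j$ to $k$. The bonds of $\beta$ have total energy $\Omega(\beta)\ge c$. We claim that, in norm,

$$
\psi_\beta=\frac J{\Omega(\beta)}\sum_\gamma T_{\beta\gamma}\psi_\gamma+O(J\delta), \tag{10}
$$

where $\gamma$ runs over the perfect patterns obtained from $\beta$ by moving the boson on $k$ to a neighbor.

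To see this, put $D=|\alpha\rangle\langle\beta|$ and $G=\sum_\gamma T_{\beta\gamma}|\alpha\rangle\langle\gamma|$. Both conserve $N$ and leave the boundary of $\Lambda$ unchanged, so $[H_0,D]=-\Omega(\beta)D$ and $[H_0,G]=0$. If $T_\Lambda$ denotes the hops that touch $\Lambda$, then

$$
\begin{aligned}
(H-E+\Omega(\beta))\,D\psi&=J(DT_\Lambda-T_\Lambda D)\psi,\\
(H-E+\Omega(\beta))\,G\psi&=\Omega(\beta)\,G\psi+O(J).
\end{aligned}
$$

Since $\beta$ is imperfect, $T_\Lambda D\psi=O(\delta)$. A perfect pattern on $\Lambda^+$ that reaches $\beta$ in one hop has the same empty sublattice as $\alpha$, so this hop must end on $k$. Thus $DT_\Lambda P_{\Lambda^+}=GP_{\Lambda^+}$, and $DT_\Lambda\psi=G\psi+O(\delta)$. It follows that

$$
(H-E+\Omega(\beta))\Big(D-\frac J{\Omega(\beta)}G\Big)\psi=O(J\delta).
$$

As $H-E\ge0$, the first factor has an inverse of norm at most $1/\Omega(\beta)$. This proves (10) without assuming a gap above $\psi$.

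We next insert $P_\Lambda+Q_\Lambda$ on both sides of the operator that defines $w_{pq}$. The term with two $P_\Lambda$ vanishes, because $j$ and $k$ lie on different sublattices. The terms with two $Q_\Lambda$ are nonnegative and sum over $p,q$ to $O(\delta^2)$. What remains are the terms $\sqrt{\alpha_j}\,(\psi_\alpha,\psi_\beta)$ and their mirror images.

If $\alpha_j=m$, the sum in (10) is empty. If $\alpha_j=m+1$ and $k$ has $s$ doped neighbors, the term belongs to $(p,q)=(m,zm+s)$, and $\Omega(\beta)=\Omega_s$. The sum in (10) then runs over the $z-s$ undoped neighbors of $k$, with $T_{\beta\gamma}=\sqrt{m+1}$. Summing over $\alpha$, we obtain

$$
\frac J{\Omega_s}\sum_{l\sim k}\big\langle P_\Lambda a_j^\dagger\,\mathbf 1(\nu_k=zm+s)\,a_lP_\Lambda\big\rangle+O(J\delta).
$$

Removing the two projectors costs another $O(J\delta)$, which proves (5) and (4). For $s=z$ the sum in (10) is again empty: the boson on $k$ would have had to come from a neighbor holding $m+2$. The line $\Omega_z$ is therefore missing at order $J$.

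The lower bound (6) takes two steps. The first excludes a separation into fully doped and undoped regions. Let $\Pi_y$ project on the patterns that are perfect on the cube of radius 5 around $y$ and have $y$ empty, and put $Y_y=a_y^\dagger\sum_{l\sim y}a_l\,\Pi_y$. Let $K_y$ be the diagonal operator that equals the bond energy in this cube on the patterns produced by $Y_y$, and zero otherwise.

The excited bonds of such a pattern lie within distance 2 of $y$. If $K_y$ and $K_{y'}$ count the same bond, then $y'$ lies in the cube of $y$, and the two cubes agree on which sublattice is nominally empty. But $y$ is the only occupied site of that sublattice in its cube, so $y'=y$. Therefore $H_0\ge\sum_yK_y$.

A hop not contained in $\sum_y(Y_y+Y_y^\dagger)$ has imperfect surroundings both before and after it. By (9), all such hops contribute $O(J^2M)$ to $\langle T\rangle$. Completing the square in $K_y-J(Y_y+Y_y^\dagger)$ then gives $E\ge J^2\sum_y\langle\eta_y\rangle-CJ^3M$, where

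$$
\eta_y=-Y_y^\dagger K_y^{-1}Y_y
=-\left[\frac{(m+1)B_y^\dagger B_y}{\Omega_{s_y-1}}+\frac{m(z-s_y)}{\Omega_{s_y-1}+U}\right]\Pi_y . \tag{11}
$$

Here $b_l$ is the hard-core operator that removes a dopant, $B_y=\sum_{l\sim y}b_l$, and $s_y$ counts the dopants next to $y$. The first term is absent for $s_y=0$. Equation (11) is the usual second-order effective Hamiltonian, which in one dimension is an XXZ chain [10].

For an upper bound, let $\Phi$ be a normalized superposition of perfect $N$-particle configurations with the same empty sublattice. We use the Schrieffer-Wolff trial state [11] $e^{JS}\Phi$, with $S=\sum_y(K_y^{-1}Y_y-\text{h.c.})$, for which $S\Phi=H_0^{-1}T\Phi$. This state has no occupation above $m+1$. On that subspace, $S$, $H_0$ and $T$ are sums of bounded local terms, so their nested commutators of fixed order have norm $O(M)$. Taylor's formula gives $E\le J^2\sum_y\langle\eta_y\rangle_\Phi+CJ^3M$. Hence

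$$
\sum_y\langle\eta_y\rangle\le\sum_y\langle\eta_y\rangle_\Phi+CJM . \tag{12}
$$

Let $e_s$ be the eigenvalue of $\eta_y$ in the symmetric state with $s$ dopants around $y$, in which $B_y^\dagger B_y=s(z-s+1)$. Since $\Omega_{-1}+U=(m-1)(zV-U)+(z-1)V\ge V$, we have

$$
\frac{e_z-e_0}z-(e_1-e_0)
=\frac{(m+1)z}{\Omega_0}-\frac{m+1}{\Omega_{z-1}}-\frac{m(z-1)V}{(\Omega_{-1}+U)(\Omega_0+U)}
\ge\frac{z-1}{\Omega_0}. \tag{13}
$$

A dopant in a fully doped region contributes $e_z-e_0$. A single dopant spread with uniform amplitude over a cube of side $\ell$ contributes $z(e_1-e_0)+O(1/\ell)$, which by (13) is strictly lower for a fixed large $\ell$.

The dopant fraction $\rho=2\bar n-m$ lies strictly between 0 and 1. We can therefore choose $\Phi$ with $cM$ dopants in separate cubes of this kind and the others packed into a slab. With $\bar e=(1-\rho)e_0+\rho e_z$, this gives

$$
\sum_y\langle\eta_y\rangle_\Phi\le M\big[\bar e/2-c+O(1/L)\big].
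$$

Call $y$ *mixed* if $\Pi_y=1$ and $0<s_y<z$. Translation invariance and (9) give $\langle\Pi_y\rangle=1/2+O(J^2)$ and $\langle s_y\Pi_y\rangle=z\rho/2+O(J^2)$, so

$$
\langle\eta_y\rangle\ge\bar e/2-C\,\mathrm{Prob}(y\text{ mixed})-CJ^2 .
$$

By (12), $\mathrm{Prob}(y\text{ mixed})\ge c$ for small $J$ and large $L$.

The second step turns this into coherence at distance $r$. Let $\Lambda$ now be a large cube centered at $j$, of a size depending on $r$ but not on $J$ or $L$. Its *core* is the cube without its boundary layer. Consider the sites of the sublattice opposite to $j$ whose neighbors all lie in the core. On average a fraction at least $c$ of them is mixed, so this fraction exceeds $c/2$ with probability at least $c/2$. By (9), for small $J$ one of the finitely many perfect patterns $\alpha$ with this property has $\|\psi_\alpha\|^2\ge c_r$. If the cube is large enough, the core of $\alpha$ contains more than $z$ doped and more than $z$ undoped occupied sites.

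Let $\gamma$ be any pattern with the same particle number and boundary layer as $\alpha$. Put $X=|\gamma\rangle\langle\alpha|$ and $\chi=X\psi$. Every hop in $T_\Lambda$ changes the pattern, so $X^\dagger T_\Lambda X=0$ and

$$
(\chi,(H-E)\chi)=\langle X^\dagger[H,X]\rangle
=\Omega(\gamma)\|\psi_\alpha\|^2+J\langle X^\dagger XT_\Lambda\rangle
\le\Omega(\gamma)+J\langle T_\Lambda\rangle .
$$

On the other hand, the standard ground-state representation, which follows by expanding the square and using $H\psi=E\psi$, reads

$$
(\chi,(H-E)\chi)=\frac J2\sum_{\mathbf n,\mathbf n'}T_{\mathbf n\mathbf n'}\,\psi(\mathbf n)\psi(\mathbf n')
\left[\frac{\chi(\mathbf n)}{\psi(\mathbf n)}-\frac{\chi(\mathbf n')}{\psi(\mathbf n')}\right]^2 ,
$$

with sums over Fock states. Let $\gamma'$ differ from $\gamma$ by one hop inside $\Lambda$, and keep only the terms that connect $(\gamma,\xi)$ with $(\gamma',\xi)$. Since $T_{\gamma\gamma'}\ge1$, we find

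$$
\sum_\xi\psi_\alpha(\xi)^2\,\frac{\psi_{\gamma'}(\xi)}{\psi_\gamma(\xi)}\le\frac{\Omega(\gamma)}J+\langle T_\Lambda\rangle . \tag{14}
$$

Let $\mathbb E$ denote the average over $\xi$ with weight $\psi_\alpha^2/\|\psi_\alpha\|^2$. A dopant moves across an empty site of the core in two hops, $\gamma\to\beta\to\gamma'$, with $\gamma$ and $\gamma'$ perfect. By (9), $\langle T_\Lambda\rangle\le C_rJ$, so (14) gives

$$
\mathbb E[\psi_\gamma/\psi_\beta]\le C_r/J,\qquad \mathbb E[\psi_\beta/\psi_{\gamma'}]\le C_rJ .
$$

We apply Jensen's inequality to each bound and add the logarithms. The factors of $J$ cancel, leaving $\mathbb E\ln(\psi_\gamma/\psi_{\gamma'})\le C_r$.

Every rearrangement $\gamma$ of the dopants in the core of $\alpha$ is reached in at most $C_r$ such moves, so $\mathbb E\ln(\psi_\gamma/\psi_\alpha)\ge-C_r$. For any two rearrangements, Jensen's inequality now gives

$$
(\psi_\gamma,\psi_{\gamma'})\ge\|\psi_\alpha\|^2\exp\Big(\mathbb E\ln\frac{\psi_\gamma\psi_{\gamma'}}{\psi_\alpha^2}\Big)\ge c_r . \tag{15}
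$$

Choose $\gamma$ with a dopant on $j$ and exactly $s\le z-1$ dopants next to $k$. Obtain $\gamma'$ by moving the dopant from $j$ to an undoped neighbor of $k$. Then $(m+1)(\psi_\gamma,\psi_{\gamma'})$ is one of the nonnegative terms of $A_s$, and (6) is proved.

For the chain, the same tools give a converse. Let $d=1$, $V\ne U/2$, $2\bar n\notin\mathbb Z$ and $r\ge2$. Then, for $J\le J_r$, *the pair $(j,k)$ shows a π-state if and only if $V>U/2$, $\bar n>1/2$ and $r$ is odd*. At these fillings, the effect thus singles out the doped-checkerboard region (3).

It remains to treat the cases without a π-state. In each of them we show that

$$
|g_{jk}(t)-g_{jk}(0)|\le C_r\sqrt J,\qquad g_{jk}(0)\ge c_r . \tag{16}
$$

For even $r$ in the region (3), the first bound follows from (9), because terms that connect two perfect patterns have frequency zero. The second follows from (15).

In the other cases, $V<U/2$ or $\bar n<1/2$. Let $n_0$ be the integer nearest to $\bar n$, and put $u_x=\pm(n_x-n_0)$ with the sign of $\bar n-n_0$. For $V<U/2$ we have, up to a constant,

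$$
H_0=\frac{U-2V}2\sum_xu_x(u_x-1)+\frac V2\sum_x(u_x+u_{x+1})(u_x+u_{x+1}-1).
$$

For $\bar n<1/2$ we use (1) directly. In both cases $H_0$ is a sum of nonnegative terms. It vanishes exactly when every $u_x$ is 0 or 1 and no two sites with $u_x=1$ are adjacent. We now call these configurations perfect and these sites dopants. From $E\le0$ and $\langle T\rangle\le2N$ we get $\langle(1+n_x)Q_\Lambda\rangle\le C|\Lambda|J$ on intervals, which gives the first bound in (16).

For the second, let $N_{\rm d}<M/2$ be the number of dopants. Give each of them a cell of two sites whose last site is undoped. Enlarge $\min(N_{\rm d},M-2N_{\rm d})$ of the cells to three sites, and spread their dopants evenly over the first two. This trial state has energy at most $-cJM$, so $\langle a_x^\dagger a_{x+1}\rangle\ge c$ in the ground state. A hop between perfect patterns requires a dopant next to a pair of undoped sites. This motif therefore has probability at least $c$ for small $J$.

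As before, a long interval around $j$ has a perfect pattern $\alpha$ with $\|\psi_\alpha\|^2\ge c_r$ that contains as many of these motifs as we wish. Sliding the dopants like hard rods connects $\alpha$, through perfect patterns, to every perfect pattern with the same end sites and particle number. The motifs provide enough spare room to clear the stretch from $j$ to $k$, so two of these patterns differ by moving one dopant from $j$ to $k$. Each slide has $\Omega=0$ and $\langle T_\Lambda\rangle\le C_r$ in (14). Hence (15) holds again, which completes the proof of (16).

We now turn to the comparison with mean-field states, and first show that a π-state needs no strong correlations. In any dimension, fix $W=V-U/z>0$ and $0<\lambda<1$, and let $J=\lambda W\bar n$. This is the mean-field supersolid with sublattice densities $\bar n(1\pm I)$, where $I=\sqrt{1-\lambda^2}$. For the *exact* ground state and any fixed odd $r$,

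$$
\lim_{\bar n\to\infty}\frac{g_{jk}(\tau/\bar n)}{\bar n}=\lambda\cos(2zWI\tau), \tag{17}
$$

uniformly in $L$ and for bounded $\tau$. The sign reversal is complete however small the modulation $I$ is, contrary to the expectation in [5] that it vanishes in the mean-field regime of large filling.

To prove (17), write $a_x=\sqrt{n_x+1}\,\Gamma_x$, where $\Gamma_x$ lowers $n_x$ with unit amplitude. On a bond, put $R=\sqrt{(n_x+1)(n_y+1)}$ and $\Delta=\Gamma_x-\Gamma_y$. Since $\Gamma_x^\dagger R\Gamma_x\le R$, we have $a_x^\dagger a_y+\text{h.c.}\le2R-\Delta^\dagger R\Delta$. Up to a constant, $H$ is the sum over bonds of

$$
\begin{aligned}
h'&=\frac U{2z}(n_x+n_y-2\bar n)^2+W(R^2+\lambda^2\bar n^2)-J(a_x^\dagger a_y+\text{h.c.})\\
&\ge\frac U{2z}(n_x+n_y-2\bar n)^2+W(R-\lambda\bar n)^2+J\Delta^\dagger R\Delta .
\end{aligned}
$$

Placing all $N$ bosons in the positive orbital with densities $\bar n(1\pm I)$ gives $\langle h'\rangle\le U\bar n/z+W(2\bar n+1)$. Each of the three nonnegative terms on the second line is therefore $O(\bar n)$ in the ground state.

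The first two terms show that $\{n_x,n_y\}/\bar n$ tends to $\{1+I,1-I\}$ in probability, with bounded second moments. The third bounds the squared norm of $\Delta\psi$ on the region $R\ge\lambda\bar n/2$ by $O(1/\bar n)$. The complementary region has vanishing weight in $\Gamma_x\psi$ and $\Gamma_y\psi$, so $\|\Delta\psi\|\to0$. Along a path from $j$ to $k$, the densities thus alternate and $\|(\Gamma_j-\Gamma_k)\psi\|\to0$. We may then replace $\Gamma_k$ by $\Gamma_j$ in (2) with error $o(\bar n)$. What remains is the expectation of a diagonal operator whose modulus, divided by $\bar n$, tends to $\lambda$, and whose phase tends to $\pm2zWI\tau$. Its real part gives (17).

Product states reverse sign at small filling as well. Take $\sqrt{1-\rho}\,|m\rangle+\sqrt\rho\,|m+1\rangle$ on one sublattice and $|0\rangle+\varepsilon|1\rangle$ on the other. To first order in $\varepsilon$, eq. (2) gives

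$$
g_{jk}(t)\propto\sum_{s=0}^{z}\binom zs\rho^s(1-\rho)^{z-s}e^{-i\Omega_st}.
$$

The equal mixture of this state and its translate has a real signal and a π-state. However, it has $z+1$ lines, whereas (4) has only $z$.

This difference cannot be removed by choosing other Gutzwiller amplitudes. Let $q_*=z(m+1)-1$ label the highest line in (4), and define

$$
w_*=w_{mq_*},\qquad w_<=\sum_{q<q_*}w_{mq},\qquad w_>=\sum_{q>q_*}w_{mq}.
$$

For odd $r\ge3$, every product state with one on-site wavefunction per sublattice obeys

$$
|w_*|^2\le4\,|w_<|\,|w_>| . \tag{18}
$$

Indeed, $j$, $k$ and their neighbors are all distinct. The weight $w_{mq}$ is therefore a factor independent of $q$ times the probability that $\nu_k-\nu_j=q$. Since $z$ is even, $\nu_k-\nu_j=Z+Z'$ with independent, identically distributed integers $Z$ and $Z'$. Since $q_*$ is odd, neither can equal $q_*/2$. Let $f_-$ and $f_+$ be the probabilities that $Z$ lies below and above this value. The sum equals $q_*$ with probability at most $2f_-f_+$. It is smaller with probability at least $f_-^2$ and larger with probability at least $f_+^2$, which proves (18).

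By the Cauchy-Schwarz inequality, (18) extends to all mixtures of such states with nonnegative amplitudes. Gutzwiller ground states can always be chosen with nonnegative amplitudes, because taking moduli does not raise the energy.

For the exact ground state in the region (3), eqs. (5) and (6) give $w_*\ge c_rJ$, $w_<\le C_rJ$ and $w_>\le CrJ^2$. Thus

$$
\frac{4w_<w_>}{w_*^2}\le C_rJ, \tag{19}
$$

whereas this ratio is at least 1 for the Gutzwiller states just described. The violation grows without bound as $J\to0$, uniformly in system size and in every fixed dimension.

The test uses the time-of-flight measurement proposed in [5], since $g_{jk}(t)$ is a spatial Fourier coefficient of the quasi-momentum distribution. The ratio (19) needs no absolute calibration. The weights $w_{pq}$ belong to distinct frequencies when $V/U$ is irrational. Otherwise they can be separated by changing $U$ or $V$ during the hold time, which leaves the weights unchanged. For the chain with $V=0.9U$, the missing line lies at $2.6U$ for $\bar n=2/3$ and at $3.4U$ for $\bar n=4/3$.

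We have shown that quench-induced π-states survive the thermodynamic limit in every dimension, obtained their waveform at weak tunneling, and located them in the phase diagram of the chain. Their phase locking follows from inversion symmetry, and their sign change also occurs in mean-field supersolids. The absence of the line $\Omega_z$ is what distinguishes the strongly correlated state. Our constants are not optimized, so we do not claim that the bounds cover the particular tunneling rates used in [5]. The threshold $J_r$ also depends on distance: we have not controlled the limit $r\to\infty$ at fixed $J$, and we neither assume nor prove superfluidity.
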